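\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\A}{{\mathcal A}_{n,\delta}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\poly}{\operatorname{poly}(N)}
\newcommand{\eps}{\varepsilon}

\title{Ergodicity of the fold algorithm for self-avoiding polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A standard model of a ring polymer is a closed polygon in $\R^3$ with $n$ unit edges and a hard bead at each vertex. Such polygons are sampled by folds: an arc is rotated or reflected about its endpoints, and the result is kept if no beads overlap. Cantarella, Deguchi, Schumacher, Shonkwiler and Uehara conjectured that every configuration can be reached in this way from the regular polygon. We prove the conjecture for every $n$ and every bead diameter $0<\delta\le1$, with a number of folds polynomial in $n/\delta$. We also prove that the Markov chain of random folds converges geometrically, uniformly in the starting configuration.
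\end{abstract}

\section{Introduction}

Much of what is known about the knotting of long ring polymers comes from simulation. One chooses a family of moves, applies them at random, and treats the resulting configurations as samples from the whole configuration space. This is justified only if the moves can reach all of that space.

A \emph{polygon} is a cyclic sequence $P=(v_i)_{i\in\Z/n}$ of points of $\R^3$. Fix $n\ge4$ and $0<\delta\le1$. We call $P$ \emph{admissible} if
\begin{equation}\label{adm}
|v_{i+1}-v_i|=1\quad\text{for all }i,\qquad |v_i-v_j|\ge\delta\quad\text{for all }i\ne j.
\end{equation}
Thus the open balls of diameter $\delta$ about the vertices are disjoint. Let $\A$ be the space of admissible polygons modulo orientation preserving isometries. The case $\delta=1$, in which consecutive beads touch, is the \emph{bead-chain model}.

A \emph{diagonal} is a pair $\{i,j\}$ of distinct non-consecutive indices. It cuts the polygon into two arcs. The isometries fixing $v_i$ and $v_j$ form a group ${\rm O}(2)$, consisting of the rotations about the line $v_iv_j$ and the reflections in planes containing it. A \emph{fold} applies one of these isometries to one of the two arcs. A fold of an admissible polygon is \emph{admissible} if the result is admissible. Its inverse is then an admissible fold too.

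J.~Cantarella, T.~Deguchi, H.~Schumacher, C.~Shonkwiler and E.~Uehara \cite{CDSSU} used random admissible folds to measure knotting in the bead-chain model, for polygons with up to $2^{27}$ edges. Their runs start at the regular $n$-gon. In \cite[\S II]{CDSSU} they conjecture that \emph{every admissible polygon is accessible from this starting point}. The possible obstacle is a tightly knotted configuration with many contacts between beads, in which the folds might all be blocked or might lead only to other such configurations.

In this paper we prove the conjecture in a quantitative form. We divide $\A$ into two regions. Near the convex planar polygons, all contacts lie on the edges of one triangulation. In suitable coordinates the conditions (\ref{adm}) then define a box, and folds move freely in it. Everywhere else there is a set of reflections, of measure bounded below, which decrease no distance and expand the polygon by a definite amount. We find them by studying planar projections: if such reflections are scarce, then most shadows of the polygon run along the boundaries of their convex hulls, and this forces the polygon to be nearly planar and convex.

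We end with some remarks on earlier work. On the cubic lattice, ergodicity was proved by N.~Madras and A.~Sokal \cite{MS} for walks, and by N.~Madras, A.~Orlitsky and L.~Shepp \cite{MOS} for polygons, with moves that may also reverse the order of the steps. Equilateral polygons without excluded volume were treated by K.~Millett \cite{Mi}; see also \cite{CS}. Off the lattice and with excluded volume, L.~Plunkett and K.~Chapman \cite{PC} proved ergodicity of a reflection algorithm for open chains. The closest work is that of Chapman \cite{Ch}, on closed polygons under a different constraint, a lower bound on their thickness as curves. The general plan of expanding a polygon by reflections and then making it regular appears there. Expansion by reflections goes back to Erd\H{o}s and Sz.-Nagy \cite{SN}, and the stretching of space curves to convex plane curves to G.~Sallee \cite{Sa}. We also use the bending coordinates of M.~Kapovich and J.~Millson \cite{KM} and a theorem of O.~Aichholzer et al.\ \cite{Ai} on convex polygons. The device of folding about the two diagonals of a quadrilateral in turn occurs in \cite{Ai} as well. We know of no earlier polynomial bound on the number of folds for closed off-lattice polygons with excluded volume.

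\section{Statements of the main results}

We first specify the Markov chains to which our results apply.

\begin{definition}\label{chain}
Let $p>0$. A Markov chain on $\A$ is a \emph{$p$-fold chain} if the following holds at every state. Each arc cut off by a diagonal is selected with probability at least $p$. An isometry is then drawn from the Haar measure of the corresponding group ${\rm O}(2)$, and the fold is performed if it is admissible. No assumption is made about what happens with the remaining probability.
\end{definition}

{\bf Example}. The algorithm of \cite{CDSSU} chooses a vertex and a direction uniformly. The number $k$ of edges of the arc is the integer nearest to $2^x$, where $x$ is uniform in $[1,\log_2n]$. Each $k$ with $2\le k\le n-2$ has probability at least
$$\frac{\log_2(1+1/(2k))}{\log_2n}\ge\frac1{2n^2}.$$
So this is a $p$-fold chain with $p=1/(4n^3)$. Adding a Metropolis test for a bounded interaction energy again gives a $p$-fold chain, with a smaller $p$.

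Throughout the paper we write $N=n/\delta$, so that $N\ge4$.

\begin{theorem}\label{thm1}
There is an absolute constant $C$ such that, for all $n\ge4$ and $0<\delta\le1$, every polygon in $\A$ can be obtained from the regular planar $n$-gon by at most $N^C$ admissible folds.
\end{theorem}

The case $\delta=1$ proves the conjecture of \cite{CDSSU}. Accessibility alone would allow the required folds to have probability zero. The second theorem excludes this.

\begin{theorem}\label{thm2}
There is an absolute constant $C$ with the following property. Every $p$-fold chain on $\A$ has a unique stationary probability measure $\pi$, and its transition kernel $M$ satisfies
\begin{equation}
\sup_E|M^t(P,E)-\pi(E)|\le\Bigl(1-(p/2)^{N^C}\Bigr)^{\lfloor t/N^C\rfloor}
\end{equation}
for all $P\in\A$ and all $t\ge0$. The supremum is over Borel sets.
\end{theorem}

The chain of \cite{CDSSU} satisfies detailed balance for the uniform measure, as noted there. It therefore converges to the uniform measure from every starting polygon.

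In the proofs, $\poly$ denotes $N^c$ for an absolute constant $c$, which may change from one occurrence to the next.

\section{Shadows of a polygon}

In this section we show that an admissible polygon either has many expanding reflections or is close to a convex planar polygon. We begin with a simple estimate.

\begin{lemma}\label{disc}
Let $0\le\eta\le\delta/10$. Suppose that a polygon has side lengths in $[1-\eta,1+\eta]$ and that its vertices are at least $\delta-\eta$ apart. Then its convex hull contains a planar disc of radius $r=1/(200N)$.
\end{lemma}

\begin{proof}
The polygon has diameter at most $n$. Let $v_k$ be a vertex farthest from $v_0$, and let $m$ be the unit vector pointing from $v_k$ to $v_0$. Write the neighbours of $v_k$ as $v_k+le$ and $v_k+l'e'$, with $e,e'$ unit vectors. By maximality, $\langle e,m\rangle\ge l/(2n)\ge1/(4n)$, and the same bound holds for $e'$. Hence $|e+e'|\ge1/(2n)$. Also $|e-e'|\ge\delta-3\eta\ge\delta/2$. The triangle formed by $v_k$ and its neighbours has area
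$$\tfrac14\,ll'\,|e+e'|\,|e-e'|\ge\frac1{64N}$$
and perimeter at most $5$. Its inradius is therefore at least $r$.
\end{proof}

Let $P$ be admissible. For $u\in S^2$ define the \emph{depth} of a point $x$ by
$$d_u(x)=\max_i\langle u,v_i\rangle-\langle u,x\rangle.$$
Suppose that both ends of a diagonal have depth zero, and reflect one of its arcs in the plane $d_u=0$. Distances within either arc are unchanged. The squared distance between vertices $x,y$ on different arcs increases by
\begin{equation}\label{gain}
4\,d_u(x)\,d_u(y)\ge0.
\end{equation}
So this fold is admissible. We call it an \emph{$\eps$-flip} if each of the two arcs has a vertex of depth greater than $\eps$.

Let $B_{ij}\subset S^2$ be the set of $u$ giving an $\eps$-flip at the diagonal $\{i,j\}$. It is a finite union of arcs and points of the great circle orthogonal to $v_i-v_j$. Put
$$L_\eps(P)=\sum_{\{i,j\}}\operatorname{length}(B_{ij}).$$
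Call $w\in S^2$ \emph{good} if the great circle orthogonal to $w$ meets none of the $B_{ij}$. A random great circle meets a geodesic arc of length $L$ with probability at most $L/\pi$. Hence the directions which are not good have normalized measure at most $L_\eps(P)$.

Let $\gamma:\R/n\Z\to\R^3$ be the arc length parametrization of $P$, with $\gamma(i)=v_i$.

\begin{lemma}\label{shadow}
If $w$ is good, then every point of the orthogonal projection of $\gamma$ to $w^\perp$ lies within $2\eps$ of the boundary of the convex hull of this projection.
\end{lemma}

\begin{proof}
Let $S$ be the unit circle of $w^\perp$. It suffices to find, for each $t$, some $u\in S$ with $d_u(\gamma(t))\le2\eps$. The function $d_u+d_{-u}$ is constant, equal to the width of $P$ in the direction $u$. If this width is at most $4\eps$ for some $u\in S$, we are done. Otherwise the nonempty open sets
$$U(u)=\{t:\ d_u(\gamma(t))<2\eps\},\qquad u\in S,$$
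satisfy $U(u)\cap U(-u)=\emptyset$.

Since $w$ is good, any two vertices of depth zero are joined by an arc of $P$ of depth at most $\eps$. Any other point of depth zero lies on an edge of depth zero. Thus all zeros of $d_u\circ\gamma$ lie in a single component $A(u)$ of $U(u)$, which is an open interval in the circle $\R/n\Z$.

Every compact subset of $A(u)$ lies in $A(u')$ for all $u'\in S$ near $u$. To see this, enlarge it to a compact interval $J\subset A(u)$ whose interior contains the zeros of $d_u\circ\gamma$. For $u'$ near $u$, the interval $J$ lies in $U(u')$ and contains the zeros of $d_{u'}\circ\gamma$. So $J\subset A(u')$.

We can therefore choose a point of $A(u)$ which is constant near any given point of $S$. Combine finitely many such choices by a partition of unity, taking convex combinations inside the interval $A(u)$. Locally these combinations take place in one fixed interval $J$. We obtain a continuous map $s:S\to\R/n\Z$ with $s(u)\in A(u)$, and in particular $s(u)\ne s(-u)$.

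If $s$ omitted a point, we could regard it as a real function. Then $s(u)-s(-u)$ would be a continuous odd function on $S$ without zeros, which is impossible. Hence $s$ is onto, and every $t$ lies in some $U(u)$.
\end{proof}

By a \emph{convex polygon} we mean a planar convex polygon with its vertices in cyclic order and all interior angles in $(0,\pi)$. An \emph{$\eta$-model} is a convex $n$-gon whose side lengths lie in $[1-\eta,1+\eta]$ and whose vertices are at least $\delta-\eta$ apart. For polygons $P=(v_i)$ and $Q=(q_i)$ put
$$\dist(P,Q)=\min_g\max_i|gv_i-q_i|,$$
where $g$ runs over the orientation preserving isometries of $\R^3$.

\begin{corollary}\label{near}
There is an absolute constant $c_1$ with the following property. Let $0<\eps\le N^{-2c_1}$ and $\eta=N^{c_1}\eps$. If $P$ is admissible and $L_\eps(P)\le\eps$, then $\dist(P,Q)\le\eta$ for some $\eta$-model $Q$.
\end{corollary}

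\begin{proof}
Let $D$ be the disc given by Lemma \ref{disc}, with centre $o$ and plane $\Pi$.

\emph{The polygon is close to $\Pi$.} Let $v$ be a vertex at distance $h>0$ from $\Pi$. Consider the directions from $v$ to the points $x\in\Pi$ with $|x-o|\le r/2$. Since $|v-x|\le n$, they have normalized measure at least $r^2h/(16n^3)$. Either this number is at most $\eps$, or one of these directions is good. In the second case, project along it. The disc of radius $r/2$ about $x$ in $\Pi$ lies in $D$. Its image is an ellipse centred at the image of $v$, with minor semiaxis at least $rh/(2n)$. Lemma \ref{shadow} gives $rh/(2n)\le2\eps$. In both cases $h\le\poly\,\eps$.

\emph{The polygon is close to a convex curve.} Choose a good direction making an angle at most $\pi/4$ with a normal to $\Pi$, and project along it onto $\Pi$. Let $\bar\gamma$ be the projected curve and $K$ its convex hull. Then $D\subset K$, the diameter of $K$ is at most $n$, and $|\bar\gamma-\gamma|\le\poly\,\eps$. This projection is the orthogonal one followed by an affine isomorphism which stretches distances by at most $\sqrt2$. By Lemma \ref{shadow}, $\bar\gamma$ stays within $3\eps$ of $\partial K$.

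The gauge function of $K$ about $o$ is $(1/r)$-Lipschitz, so it is at least $1-3\eps/r\ge1/2$ on $\bar\gamma$. Let $\sigma(t)\in\partial K$ be the radial projection of $\bar\gamma(t)$ from $o$. Then $|\sigma-\bar\gamma|\le3n\eps/r$, and so
\begin{equation}\label{zeta}
|\sigma(t)-\gamma(t)|\le\zeta:=\poly\,\eps\qquad\text{for all }t.
\end{equation}
Taking $c_1$ large, we have $(8n+2)\zeta<\delta$ and $4\zeta\le\eta$.

\emph{The vertices are in cyclic order.} By (\ref{zeta}) the points $\sigma(i)$ are distinct. Each edge of $\bar\gamma$ misses $o$, so $\sigma$ maps each $[i,i+1]$ homeomorphically onto an arc of $\partial K$.

Suppose that $\sigma$ reverses direction at $i$. Then one of the two adjacent arcs contains the other; say $\sigma(i+1)=\sigma(t)$ with $t\in[i-1,i]$. This gives $|v_{i+1}-\gamma(t)|\le2\zeta$, hence $|\gamma(t)-v_i|\ge1-2\zeta$, hence $|\gamma(t)-v_{i-1}|\le2\zeta$. But then $|v_{i+1}-v_{i-1}|\le4\zeta<\delta$, a contradiction. So $\sigma$ is a covering map onto $\partial K$.

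Let $v_j$ be a vertex farthest from $o$, at distance $R\le n$. Suppose that $\sigma(t)=\sigma(j)$, where $\gamma(t)=(1-\lambda)v_i+\lambda v_{i+1}$ and $0\le\lambda\le1$. Then $|\gamma(t)-v_j|\le2\zeta$, so
$$R^2-4n\zeta\le|\gamma(t)-o|^2\le R^2-\lambda(1-\lambda).$$
Thus $\min(\lambda,1-\lambda)\le8n\zeta$, and an endpoint of this edge is within $(8n+2)\zeta<\delta$ of $v_j$. That endpoint must be $v_j$. Since $\sigma$ is injective on the edge, $t=j$. The covering therefore has one sheet.

Finally, project the points $\sigma(i)$ radially to the boundary of a strictly convex body so close to $K$ that they move by at most $\zeta$. The result is a convex polygon within $2\zeta$ of $P$, and hence a $4\zeta$-model.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

It remains to understand folds near a model. The first step is to place all possible contacts in one triangulation.

\begin{proposition}\label{tri}
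Let $Q$ be an $\eta$-model with $\eta\le\delta/10$. There is a triangulation $T$ of $Q$ by $n-3$ diagonals such that every triangle has area at least $1/\poly$, and any two vertices not joined by an edge of $T$ are at least $5\delta/4$ apart.
\end{proposition}

\begin{proof}
Take a Delaunay triangulation of the vertices. We use two standard properties \cite[Ch.~9]{BCKO}. The open circumscribed disc of each triangle contains no vertex. Two vertices are joined if the closed disc having their segment as a diameter contains no other vertex. Thus, if $q_i,q_j$ are not joined, this disc contains another vertex $q_k$, and
$$|q_i-q_j|^2\ge|q_i-q_k|^2+|q_k-q_j|^2\ge2(\delta-\eta)^2\ge(5\delta/4)^2.$$

A triangle of $T$ with circumradius $R$ has area at least $(\delta/2)^3/(4R)$. So we must bound $R$, and we may assume $R\ge10n$. The three vertices then lie on a short arc of the circumcircle, in the order $a,b,c$ say. Choose coordinates with $a,c$ on the horizontal axis, their midpoint at the origin, and $b$ above the axis. The height of $b$ is at most $n^2/R$, and the circumcentre is $z=(0,-H)$ with $n<H\le R$.

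The sides of $Q$ have length at most $2$, and their ends are at distance at least $R$ from $z$. So they miss the open disc of radius $\sqrt{R^2-1}$ about $z$. This disc is too large to lie in the convex hull $K$ of $Q$, and hence is disjoint from $K$. Every $(x,y)\in K$ has $|x|,|y|\le n$, so
$$(y+R)^2\ge(y+H)^2\ge R^2-1-n^2,\qquad\text{and thus}\qquad y\ge-(n^2+1)/R.$$
By Lemma \ref{disc}, $K$ contains a point $o$ of height at least $r-(n^2+1)/R$.

If $R$ exceeds a suitable absolute power of $N$, then $o$ has height at least $r/2$. Moreover $b$ lies horizontally between $a$ and $c$, at least $\delta/4$ from each, and its height is less than $\delta r/(16n)$. Then $b$ is interior to the triangle $aco$. This is impossible, since $b\in\partial K$.
\end{proof}

Fix one such triangulation for each model. Consider a polygon $P$ in $\R^3$, not necessarily equilateral, whose $T$-triangles are nondegenerate. Let $\ell_e$ be the length of the edge $e$ of $T$, which may be a side or a diagonal. For a diagonal $e$, let $\theta_e\in\R/2\pi\Z$ be the signed angle between the normals of the two adjacent triangles, oriented by the cyclic order. These are the \emph{bending coordinates} of \cite{KM}. Gluing the triangles one at a time shows that they determine $P$ up to an orientation preserving isometry. It also shows that all values satisfying the strict triangle inequalities occur. A rotation of an arc about a diagonal $e$ of $T$ shifts $\theta_e$ and changes no other coordinate. For $Q$ itself all $\theta_e$ vanish. We write
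$$\|P\|_Q=\max\Bigl\{\max_e|\ell_e(P)-\ell_e(Q)|,\ \max_e|\theta_e(P)|\Bigr\}.$$

\begin{proposition}\label{coord}
There is an absolute constant $a\ge2$ such that the following hold for every $\eta$-model $Q$ with $\eta\le\delta/10$.

{\rm(i)} Every coordinate vector within $N^{-a}$ of that of $Q$ belongs to a polygon $P$, and $\dist(P,Q)\le N^a\|P\|_Q$.

{\rm(ii)} If $P$ and $P'$ are at distance at most $N^{-a}$ from $Q$, then their $T$-triangles have area at least $N^{-a}$, and their coordinates differ by at most $N^a\dist(P,P')$.
\end{proposition}

\begin{proof}
The triangles of $Q$ have sides between $\delta/2$ and $n$, and area at least $1/\poly$. Bounds of the same kind persist under changes of size $N^{-a}$ in their vertices or side lengths, if $a$ is large. For such triangles the unit edge vectors and unit normals are $\poly$-Lipschitz functions of the vertices. This gives (ii).

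By the law of cosines, the angles of such triangles are $\poly$-Lipschitz functions of their side lengths. Fix an orthonormal frame adapted to one triangle and glue on the others. The direction of each side of $P$ is then given by a product of $O(n)$ rotations about coordinate axes. Up to sign and multiples of $\pi$, their angles are angles of the triangles or bending angles. The error in a product of orthogonal matrices is at most the sum of the errors in the factors. Summing the side vectors gives (i).
\end{proof}

Put $\rho=N^{-3a}$. If $\|P\|_Q\le\rho$, then $\dist(P,Q)\le N^{-2a}\le\delta/8$. So vertices of $P$ not joined in $T$ are at least $\delta$ apart. We conclude that
\begin{equation}\label{crit}
\begin{gathered}
\text{a polygon with unit sides and $\|P\|_Q\le\rho$ is admissible}\\
\text{if and only if $\ell_e\ge\delta$ for all diagonals $e$ of $T$.}
\end{gathered}
\end{equation}
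For $\eta\le\tau\le\rho$ let
$$W(Q,\tau)=\{P\in\A:\ \|P\|_Q\le\tau\}.$$
By (\ref{crit}) this is a box in the $2(n-3)$ coordinates attached to the diagonals:
\begin{equation}\label{box}
\max\{\delta,\ell_e(Q)-\tau\}\le\ell_e\le\ell_e(Q)+\tau,\qquad|\theta_e|\le\tau.
\end{equation}
If $\tau\ge2\eta$, each of these intervals has length at least $\tau/2$.

\begin{proposition}\label{local}
There is an absolute constant $b\ge3a$ with the following property. If $Q$ is an $\eta$-model and $\eta\le\tau\le N^{-b}$, then any two polygons of $W(Q,\tau)$ are joined by $3(n-3)$ admissible folds, all of them rotations.
\end{proposition}

\begin{proof}
We make three rounds, each with one rotation for every diagonal of $T$.

In the first round we rotate about each diagonal $e$ so that $\theta_e$ takes any value in $[\rho/3,2\rho/3]$. These folds are admissible by (\ref{crit}).

In the second round we give the lengths $\ell_e$ their target values, one at a time. We show inductively that each step changes the bending angles by at most $\rho/(12n)$, so that they all stay in $[\rho/4,3\rho/4]$.

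Let $e=\{i,j\}$, and let $k,l$ be the third vertices of the two triangles adjacent to $e$. The diagonal $\{k,l\}$ crosses $e$ and no other edge of $T$. Rotating one of its arcs through an angle $\phi$ therefore changes no length of $T$ except $\ell_e$. The function $f(\phi)=\ell_e^2$ has the form $\alpha+\beta\cos(\phi-\phi_0)$ with $|\beta|\le n^2$. Let $A_1,A_2$ be the areas of the two triangles, and let $V$ be the volume of the tetrahedron $v_iv_jv_kv_l$. Then
$$|f'(0)|=\frac{12V}{|v_k-v_l|}=\frac{8A_1A_2|\sin\theta_e|}{\ell_e\,|v_k-v_l|}\ge\kappa:=N^{-2a-2}\rho.$$
Hence $f$ is monotone, with $|f'|\ge\kappa/2$, for $|\phi|\le\kappa/(2n^2)$.

We need to change $\ell_e$ by at most $2\tau$, and so $f$ by at most $4n\tau$. For $b$ large, this is achieved by an angle in that interval with $|\phi|\le8n\tau/\kappa$. The vertices move by at most $n|\phi|$. By Proposition \ref{coord}(ii) the coordinates change by at most $8N^an^2\tau/\kappa$, which is at most $\rho/(12n)$ for $b$ large. This completes the induction. After each step, every $\ell_e$ has either its initial or its target value. So the fold is admissible by (\ref{crit}).

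In the third round we rotate about each diagonal $e$ to give $\theta_e$ its target value. Again (\ref{crit}) applies.
\end{proof}

To join a model to the regular polygon we use the following theorem of \cite{Ai}. \emph{Two convex polygons with the same counterclockwise sequence of side lengths are joined by a continuous motion through convex polygons with these side lengths, during which every angle varies monotonically.}

\begin{proposition}\label{path}
There is an absolute constant $c_2$ with the following property. Let $Q$ be an $\eta$-model with $0<\eta\le N^{-2c_2}$, and put $\eta_1=N^{c_2}\eta$. Then there are $\eta_1$-models $Q=Q_0,Q_1,\dots,Q_k$ such that $Q_k$ is the regular polygon with unit sides, $\dist(Q_j,Q_{j+1})\le\eta_1$ for all $j$, and $k\le30n/\eta$.
\end{proposition}

\begin{proof}
We first claim that every convex polygon with side lengths in $[1-\eta,1+\eta]$ satisfies
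\begin{equation}\label{chord}
|q_i-q_j|\ge\min\Bigl\{1-\eta,\ \min_h|q_{h-1}-q_{h+1}|\Bigr\}-2n\eta\qquad(i\ne j).
\end{equation}
Consider a diagonal $\{i,j\}$. The interior angles at its ends have sum less than $2\pi$. So for one of its arcs, say $q_i,q_{i+1},\dots,q_j$, the two angles between the diagonal and the arc have sum less than $\pi$. If this arc has two edges, there is nothing to prove.

Otherwise, extend its first and last edges until they meet at a point $o$, at an angle $\omega$. By convexity, $q_{i+1}$ and $q_{j-1}$ lie on the segments $q_io$ and $q_jo$. With $x=|q_i-o|$ and $y=|q_j-o|$ we have
$$|q_i-q_j|^2=(x-y)^2+2xy(1-\cos\omega).$$
The right side decreases when $x$ and $y$ are both reduced by $1-\eta$. The two resulting points are within $2\eta$ of $q_{i+1}$ and $q_{j-1}$. Hence $|q_{i+1}-q_{j-1}|\le|q_i-q_j|+4\eta$. The sum of the two angles between an arc and its chord equals the total turning along the arc, so it is still less than $\pi$ for the shortened arc. After fewer than $n/2$ such steps we reach an arc with one or two edges. This proves (\ref{chord}).

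Now apply Proposition \ref{coord}(i) to the regular polygon. Keep its diagonal lengths and its zero bending angles, and replace its side lengths by those of $Q$. We obtain a planar polygon $Q'$ within $N^a\eta$ of the regular one. The regular polygon has exterior angles $2\pi/n$ and diagonals of length at least $\sqrt2$. So for $c_2$ large, $Q'$ is convex and its diagonals have length at least $1$.

Place $Q$ and $Q'$ counterclockwise in one plane and join them by the motion of \cite{Ai}. Each distance $|q_{h-1}-q_{h+1}|$ is a monotone function of the angle at $q_h$, so it stays at least $\delta-\eta$. By (\ref{chord}), all polygons of the motion are $(2n+1)\eta$-models.

The exterior angles vary monotonically, and their sum is $2\pi$ at both ends. Their total variation is therefore at most $4\pi$. Divide the motion into at most $8\pi n/\eta+1$ pieces, on each of which the total variation is at most $\eta/(2n)$. With one side held fixed, every vertex moves by at most $\eta$ on each piece. Take the ends of the pieces, followed by the regular polygon.
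\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put
\begin{equation}\label{param}
\eps=N^{-c},\qquad\eta=N^{c_1}\eps,\qquad\eta_1=N^{c_2}\eta,\qquad\tau=4N^{2a}\eta_1.
\end{equation}
Choose the absolute constant $c$ so large that $\eps\le N^{-2c_1}$, $\eta\le N^{-2c_2}$ and $\tau\le N^{-b}$.

Start with any admissible polygon, and perform $\eps$-flips as long as $L_\eps>\eps$. By (\ref{gain}), each flip increases $\sum_{i<j}|v_i-v_j|^2$ by at least $4\eps^2$. This sum never exceeds $n^4$. So after at most
\begin{equation}\label{m1}
m_1=\lceil n^4/(4\eps^2)\rceil
\end{equation}
flips we reach a polygon $P$ with $L_\eps(P)\le\eps$.

Corollary \ref{near} gives an $\eta$-model $Q_0$ with $\dist(P,Q_0)\le\eta$. By Proposition \ref{coord}(ii), $P\in W(Q_0,\tau)$. Take $Q_0,\dots,Q_k$ as in Proposition \ref{path}, and let $W_j=W(Q_j,2\eta_1)$. These boxes are nonempty by (\ref{box}). For $j<k$, a polygon of $W_j$ is within $2N^a\eta_1$ of $Q_j$, and hence within $3N^a\eta_1$ of $Q_{j+1}$. Proposition \ref{coord}(ii) gives
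\begin{equation}\label{nest}
W_j\subset W(Q_j,\tau)\cap W(Q_{j+1},\tau).
\end{equation}

Proposition \ref{local} now takes $P$ to a point of $W_0$, then to a point of $W_1$, and so on. At the last stage we choose the target to be the regular polygon $Q_k\in W_k$. In total we have used at most $m_1+3(n-3)(k+1)\le\poly$ admissible folds. Reversing them proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We show that a $p$-fold chain follows the route of the previous section with probability bounded below. The next statement replaces Proposition \ref{local}.

\begin{proposition}\label{minor}
Let $Q$ and $\tau$ be as in Proposition \ref{local}, and let $\lambda$ be Lebesgue measure on the box {\rm(\ref{box})}. For every $P\in W(Q,\tau)$, every $m\ge3(n-3)$ and every Borel set $E\subset W(Q,\tau)$,
$$M^m(P,E)\ge\Bigl(\frac{p\rho}{40n}\Bigr)^m\lambda(E).$$
\end{proposition}

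\begin{proof}
At each step the chain selects a prescribed arc and proposes a rotation whose angle has density at least $p/(4\pi)$. We follow the three rounds of Proposition \ref{local}.

A step of the first round succeeds with probability at least $p\rho/(12\pi)$. Such a step may be repeated, and we repeat one of them $m-3(n-3)$ times.

In the second round, every value of $\ell_e$ allowed by (\ref{box}) is attained by one of the small rotations constructed there, and $|d\ell_e/d\phi|\le n$. Conditionally on any successful history, these rotations therefore give $\ell_e$ a density at least $p/(4\pi n)$ on its interval. Later steps do not change $\ell_e$.

In the third round, each $\theta_e$ likewise receives conditional density at least $p/(4\pi)$ on $[-\tau,\tau]$, and is not changed afterwards. Multiplying these bounds proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
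Use the parameters (\ref{param}) and (\ref{m1}). Put
$$k_*=\lceil30n/\eta\rceil,\qquad m=m_1+3(n-3)(k_*+1).$$
The last box $W_k$ in the proof of Theorem \ref{thm1} is built on the regular polygon, so it does not depend on the starting point. Let $\nu$ be its normalized Lebesgue measure.

Suppose that an arc of the diagonal $\{i,j\}$ is selected. The proposed isometry is a reflection with probability $1/2$, and its mirror is then uniform among the planes through $v_i$ and $v_j$. So at any state with $L_\eps>\eps$, the chain performs an $\eps$-flip with probability at least $p\eps/(4\pi)$. From every starting point, it therefore enters the set $\{L_\eps\le\eps\}$ by time $m_1$ with probability at least $(p\eps/(4\pi))^{m_1}$.

Condition on the time and place of the first entry, and form the corresponding boxes $W_0,\dots,W_k$, with $k\le k_*$. Each has Lebesgue measure at least $\eta_1^{2(n-3)}$ in its own coordinates. Divide the time remaining until $m$ into $k+1$ blocks of length at least $3(n-3)$. By (\ref{nest}) we may apply Proposition \ref{minor} to each block in turn, requiring the chain to end the block with index $j$ in $W_j$. For all $P\in\A$ we obtain
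$$M^m(P,\cdot)\ge\alpha\,\nu,\qquad
\alpha=\Bigl(\frac{p\eps}{4\pi}\Bigr)^{m_1}\Bigl(\frac{p\rho}{40n}\Bigr)^{m}\eta_1^{\,2(n-3)(k_*+1)}.$$
Here $m\le N^C$ and $\alpha\ge(p/2)^{N^C}$ for an absolute constant $C$.

By Doeblin's theorem \cite[\S16.2]{MT}, a kernel with such a lower bound has a unique stationary probability measure $\pi$, and $|M^t(P,E)-\pi(E)|\le(1-\alpha)^{\lfloor t/m\rfloor}$ for all $P$, $E$ and $t$. This completes the proof.
\end{proof}

\section{Some open questions}

We have not tried to optimize the exponent in Theorem \ref{thm1}. The space $\A$ has dimension $2n-6$, and each fold depends on one real parameter, so some polygons require at least $2n-6$ folds. Do $O(n)$ folds always suffice in the bead-chain model?

For the algorithm of \cite{CDSSU}, Theorem \ref{thm2} bounds the mixing time by $\exp(n^{O(1)})$. This is far larger than the burn-in of $20n$ steps used there. Our method does not give a polynomial mixing time, since it asks for a long run of expanding moves.

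Reflections enter the proof only through the flips of \S3; near the convex polygons we use rotations alone. We do not know whether admissible rotations by themselves connect $\A$ when $\delta=1$.

\end{document}
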